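\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\crs}{cr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\de}{\partial}
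\newcommand{\td}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}

\title[Kauffman-states algebras for chord diagrams]{Strands algebras and Kauffman-states algebras for arbitrary chord diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manion, Marengon and Willis showed that Ozsv\'ath--Szab\'o's Kauffman-states algebras are quasi-isomorphic, over $\F_2$, to the strands algebras of a chain of circles. We treat every chord diagram $\Zc$, and we work over $\Z$. We compute the homology of the strands algebras $\A(\Zc,k,\Sc)$ and construct quasi-isomorphic quotients which are finitely generated modules over a polynomial ring. We present $H_*(\A(\Zc,k))$ as an algebra $\B(\Zc,k)$ generalizing Ozsv\'ath--Szab\'o's, and we determine all connected $\Zc$ and all $k$ for which there is a quasi-isomorphism $\B(\Zc,k)\to\A(\Zc,k)$.
\end{abstract}

\maketitle

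\section{Introduction}

Bordered Floer homology, due to Lipshitz--Ozsv\'ath--Thurston \cite{LOT} and extended to sutured manifolds by Zarev \cite{Zarev}, attaches a differential graded (dg) algebra to a surface. The surface is first encoded by a chord diagram $\Zc$. This is an oriented $1$-manifold, whose components are called backbones, with finitely many basepoints matched in pairs. The strands algebra of $\Zc$ is spanned by pictures of $k$ strands running along the backbones. If every backbone is an interval, the algebra has finite rank and its homology over $\F_2$ is known \cite[Theorem 9]{LOTBimod}, \cite{Mathews}.

Circular backbones arise from Ozsv\'ath--Szab\'o's Kauffman-states approach to knot Floer homology \cite{OSzNew}, which uses certain dg algebras $\B(n,k,\Sc)$. Manion--Marengon--Willis \cite{MMW2} defined strands algebras $\A(n,k,\Sc)$ for a diagram $\Zc(n)$ consisting of a chain of $n$ circles between two intervals. Their main theorem is a quasi-isomorphism
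\[
\Phi\colon \B(n,k,\Sc)\longrightarrow \A(n,k,\Sc)
\]
over $\F_2$. The proof uses both that each circle has two basepoints and that the circles form a chain. Manion--Rouquier \cite{MR} later defined strands algebras in characteristic $2$ for all chord diagrams. We determine what becomes of $\Phi$ in this generality.

For a chord diagram $\Zc$ and a set $\Sc$ of its circles, we construct a strands algebra $\A(\Zc,k,\Sc)$ over $\Z$, written $\A(\Zc,k)$ when $\Sc=\varnothing$. It has an idempotent $\Jb_\x$ for each set $\x$ of $k$ pairs and a central cycle $U_v$ for each circle $v$. Each $v\in\Sc$ also contributes a closed loop $C_v$ with $\de C_v=U_v$. We write $\Z[U]$ for the polynomial ring on all the $U_v$, and $U_W=\prod_{v\in W}U_v$.

The homology is described in terms of \emph{admissible} sets $D$ of arcs between consecutive basepoints. Each such set has \emph{generating trees}, which are trees of circles joined by pairs and which generalize the generating intervals of \cite{OSzNew}. Both notions are defined in Section~\ref{sec:tight}.

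\begin{theorem}\label{thm:homology}
For all $\Zc$, $k$, $\Sc$, $\x$ and $\y$, there are explicit cycles $g_D$ such that
\[
\Jb_\x H_*(\A(\Zc,k,\Sc))\Jb_\y=\bigoplus_{D}\ \frac{\Z[U_v\mid v\notin\Sc]}{(U_T)_T}\cdot[g_D].
\]
Here $D$ runs over the $\Sc$-admissible sets from $\x$ to $\y$, and $T$ runs over the generating trees of $D$ that are disjoint from $\Sc$. In particular, the homology is a free abelian group.
\end{theorem}

For $\Zc(n)$ and $\Sc=\varnothing$ this sum has at most one term. In general it has several, so the homology need not be a cyclic $\Z[U]$-module.

In Definition~\ref{def:B} we give generators and relations for an algebra $\B(\Zc,k)$ with zero differential. Adjoining the $C_v$ gives $\B(\Zc,k,\Sc)$. The strands algebra itself is usually not a finitely generated $\Z[U]$-module, but it always has a model which is.

\begin{theorem}\label{thm:models}
Let $\Zc$, $k$ and $\Sc$ be arbitrary.
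\begin{enumerate}
\item There is an isomorphism of $\Z[U]$-algebras $\B(\Zc,k)\cong H_*(\A(\Zc,k))$.
\item Mark one arc between consecutive basepoints on each circle. Let $\ov\A(\Zc,k,\Sc)$ be obtained by setting to zero all pictures in which two different strands run over the same marked arc. Then $\ov\A(\Zc,k,\Sc)$ is a finitely generated $\Z[U]$-module, and $\A(\Zc,k,\Sc)\to\ov\A(\Zc,k,\Sc)$ is a quasi-isomorphism of dg algebras.
\end{enumerate}
\end{theorem}

The next theorem gives the exact range in which the result of \cite{MMW2} holds in its original form. Maps are required to preserve idempotents and the homology classes of strands. The \emph{faces} of $\Zc$ are the circular backbones of the dual diagram (Definition~\ref{def:chord}).

\begin{theorem}\label{thm:range}
Let $\Zc$ be a connected chord diagram with $m$ pairs and $n$ circles, and let $0\le k\le m$. There is a quasi-isomorphism of dg algebras $\Phi\colon\B(\Zc,k)\to\A(\Zc,k)$ if and only if one of the following holds:
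\begin{enumerate}
\item $k\le1$;
\item $2\le k\le m-1$, and every backbone meets at most two pairs;
\item $k=m$, some backbone is an interval, and no pair meets two different faces;
\item $k=m$, every backbone is a circle, and $m\le n$.
\end{enumerate}
In these cases $\Phi$ can be chosen so that it extends, for every $\Sc$, to a quasi-isomorphism $\B(\Zc,k,\Sc)\to\A(\Zc,k,\Sc)$.
\end{theorem}

\begin{corollary}\label{cor:OSz}
The algebra $\B(\Zc(n),k,\Sc)$ is isomorphic to the integral form $\B_\Z(n,k,\Sc)$ of Ozsv\'ath--Szab\'o's algebra, and the map $\Phi$ of \cite{MMW2} lifts to a quasi-isomorphism over $\Z$.
\end{corollary}

\subsection*{Context and motivation}

Ozsv\'ath--Szab\'o \cite{OSzPong} view their algebras as instances of a construction for general handle decompositions of surfaces. They compute the homology of the pong algebra, which they relate to a decomposition with a single $0$-handle. We know of no earlier computation covering general diagrams with circles. Integral forms of $\B(n,k,\Sc)$ appear in \cite{OSzNewer}, and the possibility of lifting $\Phi$ to $\Z$ was raised in \cite{MMW2}.

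Several ingredients are borrowed. The vanishing of homology in multiplicity at least $2$ on intervals is due to Lipshitz--Ozsv\'ath--Thurston \cite{LOTBimod}. The pair-by-pair analysis in multiplicity one, and the word ``tight'', follow Mathews \cite{Mathews,MathewsA}. Defining strands algebras as associated graded rings follows \cite{MR}, and treating $C_v$ by mapping cones follows \cite{MMW2}. Our signs extend those of Khovanov's odd nilCoxeter algebra \cite{Khovanov}, using the spin cover of the symmetric group as Gallais \cite{Gallais} did for grid homology. The main new step is to adjoin a closed loop on \emph{every} circle. This makes circles behave like intervals, and the unwanted loops can be removed afterwards.

Theorem~\ref{thm:range} concerns homomorphisms of dg algebras. Formality is a weaker condition: some diagrams made of intervals violate (2) and are nevertheless formal \cite{DJL,LW}. Proposition~\ref{prop:massey} shows that the two conditions agree for a large class of diagrams with circles, but we do not classify formal strands algebras in general.

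\subsection*{Organization}

Section~\ref{sec:chord} contains the combinatorial definitions and recalls Ozsv\'ath--Szab\'o's algebras. We construct the strands algebras in Section~\ref{sec:strands} and study them with all closed loops adjoined in Section~\ref{sec:structure}. Theorems~\ref{thm:homology} and~\ref{thm:models} are proved in Section~\ref{sec:homology}. Theorem~\ref{thm:range} and Corollary~\ref{cor:OSz} are proved in Section~\ref{sec:Phi}.

\section{Chord diagrams and Ozsv\'ath--Szab\'o's algebras}\label{sec:chord}

\subsection{Definitions}

\begin{definition}\label{def:chord}
A \emph{chord diagram} $\Zc$ is a compact oriented $1$-manifold $Z$ with a set $B$ of $2m$ interior \emph{basepoints} and a free involution $p\mapsto p'$ of $B$. We assume that each component, or \emph{backbone}, contains a basepoint. The set of circular backbones is denoted $\V$.
\begin{itemize}
\item A \emph{pair} is a set $[p]=\{p,p'\}$. A \emph{state} is a set of $k$ pairs.
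\item The \emph{graph} of $\Zc$ has the backbones as vertices and the pairs as edges. We call $\Zc$ \emph{connected} if this graph is connected.
\item A \emph{step} is an oriented arc of $Z$ from a basepoint to the next one.
\item A \emph{face} is a cyclic sequence of distinct steps such that, whenever one ends at $p$, the next begins at $p'$.
\end{itemize}
\end{definition}

The steps form a basis of $H_1(Z,B)$, and the coefficients of a class are called its \emph{multiplicities}. We identify a set of steps with its sum. Circles and faces are regarded as sets of steps; different faces are disjoint.

\subsection{Tight sets}\label{sec:tight}

Let $D$ be a set of steps. A basepoint $p$ is \emph{initial} if a step of $D$ begins at $p$ and none ends there. It is \emph{terminal} in the opposite situation, and \emph{covered} if a step of $D$ begins at $p$ and a step of $D$ ends at $p$.

\begin{definition}
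The set $D$ is \emph{compatible} with states $\x,\y$ if there is a set $F\subset\x\cap\y$ such that $p\mapsto[p]$ maps the initial points bijectively onto $\x\setminus F$, and the terminal points bijectively onto $\y\setminus F$. The members of $F$ are the \emph{free} pairs. A compatible set is \emph{tight} if no free pair has exactly one covered point.
\end{definition}

The points of a free pair are neither initial nor terminal.

\begin{definition}
Let $D$ be tight, and let $\Gamma_D$ be the graph whose vertices are the backbones and whose edges are the free pairs. An \emph{island} is a component of $\Gamma_D$ all of whose vertices are circles without initial or terminal points. A \emph{generating tree} is an island which is a tree.

For $\Sc\subset\V$, we call $D$ \emph{$\Sc$-admissible} if every generating tree whose circles are contained in $D$ has a vertex in $\Sc$. When $\Sc=\varnothing$ we just say \emph{admissible}.
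\end{definition}

By tightness, the circles of an island are either all contained in $D$ or all disjoint from $D$.

\subsection{The chain of circles}\label{sec:OSz}

The diagram $\Zc(n)$ has an interval with one basepoint $z_0^+$, circles $1,\dots,n$ with two basepoints $z_i^\pm$ each, and an interval with one basepoint $z_{n+1}^-$. Its pairs $\{z_i^+,z_{i+1}^-\}$ are numbered by $i=0,\dots,n$.

Consider the quiver whose vertices are the states, with the following arrows for $1\le i\le n$: an arrow $R_i$ replacing $i-1\in\x$ by $i\notin\x$, a reverse arrow $L_i$, and a loop $U_i$ at every vertex. Let $\B_\Z(n,k)$ be its path algebra over $\Z$ modulo these relations:
\begin{itemize}
\item the $U_i$ are central, and $U_i=0$ at states containing neither $i-1$ nor $i$;
\item $R_iL_i=U_i$ and $L_iR_i=U_i$, at the states where these paths exist;
\item $R_iR_{i+1}=0$ and $L_{i+1}L_i=0$;
\item $R_i$ and $L_i$ commute with $R_j$ and $L_j$ when $|i-j|>1$.
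\end{itemize}
Adjoining exterior variables $C_i$ for $i\in\Sc$, with $\de C_i=U_i$, gives $\B_\Z(n,k,\Sc)$. By \cite{MMW1}, its reduction modulo $2$ is the algebra $\B(n,k,\Sc)$ of \cite{OSzNew}.

\begin{proposition}[{\cite[Proposition 3.7]{OSzNew}; see also \cite[Section 2]{MMW2}}]\label{prop:OSz}
Let $\x=\{x_1<\dots<x_k\}$ and $\y=\{y_1<\dots<y_k\}$. The part of $\B_\Z(n,k)\otimes\F_2$ from $\x$ to $\y$ vanishes unless $|x_a-y_a|\le1$ for all $a$. In that case it equals
\[
\F_2[U_1,\dots,U_n]/(U_G)_G\cdot\gamma_{\x,\y},
\]
where $\gamma_{\x,\y}$ is a path with one arrow moving $x_a$ to $y_a$ for each $a$ with $x_a\ne y_a$. Here $G$ runs over the \emph{generating intervals}. These are the sets $\{j+1,\dots,j+l\}$ which contain no index of an arrow of $\gamma_{\x,\y}$ and satisfy $j+1,\dots,j+l-1\in\x\cap\y$ and $j,j+l\notin\x\cap\y$.
\end{proposition}

\section{The strands algebras}\label{sec:strands}

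\subsection{Braids and signs}

Let $Y$ be a compact oriented $1$-manifold and $\td Y$ the disjoint union of the universal covers of its components. Each component of $\td Y$ is linearly ordered. A \emph{configuration} $S$ is an ordered $k$-tuple of distinct interior points of $Y$, and $\td S$ is its preimage in $\td Y$.

A \emph{braid} $f\colon S\to S'$ is a bijection $\td S\to\td S'$ which preserves components and commutes with deck transformations. The paths from $p$ to $f(p)$ project to $k$ \emph{strands} in $Y$, numbered by their starting points. Their sum is the \emph{class} of $f$. Strand $i$ ends at the $\pi_f(i)$-th point of $S'$, for a permutation $\pi_f$. We call $f$ \emph{positive} if $f(p)\ge p$ for all $p$. Products are read from left to right.

A \emph{crossing} $c$ of $f$ is a deck orbit of pairs $p<q$ in $\td S$ with $f(p)>f(q)$. We say that the strand of $p$ \emph{overtakes} the strand of $q$; these strands are necessarily different. The \emph{resolution} $f^c$ is obtained by exchanging the values at $p$ and $q$ equivariantly. Let $\crs(f)$ be the number of crossings. We use two standard facts about symmetric and affine symmetric groups \cite[Sections 1.5 and 8.3]{BB}. First, $\crs(fh)\le\crs(f)+\crs(h)$. Second, $f$ is a product of one crossingless braid and $\crs(f)$ \emph{elementary} braids, each of which exchanges two neighboring points.

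In the real Clifford algebra with anticommuting generators $\epsilon_1,\dots,\epsilon_k$ of square $1$, put $t_{ij}=(\epsilon_i-\epsilon_j)/\sqrt2$. Together with $-1$, these elements generate a double cover of the symmetric group, in which $t_{ij}$ lies over the transposition $(i\,j)$. If $\sigma$ lies over $\pi$ and has parity $|\sigma|$, then
\begin{equation}\label{eq:spin}
t_{ij}^2=1,\qquad t_{ji}=-t_{ij},\qquad t_{ij}\,\sigma=(-1)^{|\sigma|}\sigma\, t_{\pi(i)\pi(j)}.
\end{equation}

Let $\G$ be the ring spanned over $\Z$ by symbols $(f,\sigma)$, where $\sigma$ lies over $\pi_f$, subject to $(f,-\sigma)=-(f,\sigma)$. The product is $(f,\sigma)(h,\sigma')=(fh,\sigma\sigma')$ for composable braids and zero otherwise. The ring is $\Z/2$-graded by $|\sigma|$ and filtered by $\crs$. Define
\[
\delta(f,\sigma)=\sum_c\,(f^c,t_c\sigma),
\]
where $c$ runs over all crossings and $t_c=t_{ij}$ if strand $i$ overtakes strand $j$ at $c$.

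\begin{lemma}
The map $\delta$ is an odd derivation, lowers the filtration by at least one, and satisfies $\delta^2=0$.
\end{lemma}

\begin{proof}
Consider a product $(f,\sigma)(h,\sigma')$ and an orbit of pairs $p<q$ lying on strands $i,j$ of $f$. Let $e$ be obtained from $fh$ by exchanging the values at $p$ and $q$. If $f$ reverses the order of $p,q$, then $\delta(f,\sigma)\cdot(h,\sigma')$ contains the term $(e,t_{ij}\sigma\sigma')$. If $h$ reverses the order of $f(p),f(q)$, then $(-1)^{|\sigma|}(f,\sigma)\cdot\delta(h,\sigma')$ contains a term with braid $e$. By \eqref{eq:spin}, this term is $(e,t_{ij}\sigma\sigma')$ if $f(p)<f(q)$, and its negative otherwise. So the contributions cancel if both braids reverse the pair. If exactly one does, they give the corresponding term of $\delta(fh,\sigma\sigma')$. This proves the Leibniz rule.

The map $\delta$ kills crossingless braids and sends elementary braids to crossingless ones. The factorization of $f$ recalled above now shows that $\delta$ lowers the filtration. It also shows that the derivation $\delta^2$ vanishes on a generating set.
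\end{proof}

\subsection{The pre-strands algebra}

Let $\N(Y,k)$ be the associated graded ring of $\G$, with the differential $\de$ induced by $\delta$. Thus a product of braids is zero unless their crossing numbers add, and $\de$ retains the resolutions with $\crs(f^c)=\crs(f)-1$. We usually omit $\sigma$ from the notation. For an elementary braid $\tau$ with a suitable sign, $\de\tau$ is the identity.

Let $v$ be a circle and $p\in S\cap v$. Let $u_p\colon S\to S$ be the braid, with sign $\sigma=1$, which takes $p$ once around $v$ in the positive direction and fixes the other points. Put $U_v=\sum_S\sum_{p\in S\cap v}u_p$; only finitely many terms contribute to any product.

\begin{lemma}\label{lem:U}
The element $U_v$ is an even central cycle. We have $u_pf\ne0$ in $\N(Y,k)$ if and only if no strand of $f$ overtakes the strand starting at $p$.
\end{lemma}

\begin{proof}
In $\G$ we have $u_pf=fu_{f(p)}$. Both $u_p$ and $u_{f(p)}$ have $|S\cap v|-1$ crossings, so the equality persists in $\N(Y,k)$. Resolving the crossing of $u_p$ with the strand at $q$ gives the same braid as resolving the crossing of $u_q$ with the strand at $p$. The signs are opposite by \eqref{eq:spin}, so $U_v$ is a cycle. Finally, in $u_p$ the strand of $p$ overtakes the points lying within one turn ahead of it. One of these pairs is reversed again by $f$ exactly when some strand of $f$ overtakes the strand of $p$.
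\end{proof}

Call a strand of a positive braid \emph{short} if no other strand begins or ends on it. Constant strands are short.

\begin{lemma}\label{lem:short}
Erasing a short strand from a positive braid $f$ does not change which resolutions of the other strands occur in $\de f$. Nor does it change which of the other strands satisfy $u_pf\ne0$. Erasing a strand which is constant in two composable positive braids does not change whether their product vanishes.
\end{lemma}

\begin{proof}
A short strand overtakes nothing. Its number of crossings is the multiplicity, at its location, of the sum of the other strands. This number is unchanged when a crossing of the other strands is resolved, and it is additive under composition. Now apply the definitions and Lemma~\ref{lem:U}.
\end{proof}

\subsection{The strands algebra}

Fix a chord diagram $\Zc$ and a numbering of its pairs.

\begin{definition}
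A \emph{diagram} from $\x$ to $\y$ consists of a set of \emph{dashed} pairs and a set of \emph{solid} strands. The solid strands are non-constant positively oriented paths between basepoints, taken up to homotopy. The dashed pairs and the pairs in which solid strands begin must be distinct and make up $\x$. The same must hold for the ends of solid strands and $\y$.

A \emph{placement} of a diagram is a positive braid obtained by putting a constant strand at one point of each dashed pair. Its source and target are ordered by the numbering of the pairs. All placements have the same permutation. After choosing a lift $\sigma$ of this permutation, we identify the diagram with the sum of $(f,\sigma)$ over its placements $f$. Let $\A(\Zc,k)\subset\N(Z,k)$ be the span of the diagrams.
\end{definition}

\begin{lemma}
The group $\A(\Zc,k)$ is closed under multiplication and under $\de$.
\end{lemma}

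\begin{proof}
Two diagrams may have no composable placements. If they have some, these differ only at the pairs dashed in both diagrams. By Lemma~\ref{lem:short}, either all the products vanish, or they are the placements of a single diagram.

A crossing in a placement involves two solid strands, or a solid strand and one point of a dashed pair. Its resolution has two non-constant positive strands in their place. By Lemma~\ref{lem:short}, whether it occurs in the differential is independent of the placement of the remaining dashed pairs. So the surviving resolutions again assemble into diagrams.
\end{proof}

The diagrams, each with a chosen sign, form a basis of $\A(\Zc,k)$. The diagram from $\x$ to $\x$ with no solid strands is an idempotent $\Jb_\x$, and $\sum_\x\Jb_\x$ is the unit. From now on $U_v$ denotes the sum of the diagrams whose only solid strand makes one turn around $v$. By Lemma~\ref{lem:U} it is a central cycle of $\A(\Zc,k)$.

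\begin{definition}
For $\Sc\subset\V$, let $\A(\Zc,k,\Sc)=\A(\Zc,k)\otimes\Lambda[C_v\mid v\in\Sc]$. Here $C_v$ is odd and graded central, has class $v$, and satisfies $\de C_v=U_v$. We write $\A_\Sc(\x,\y,\alpha)$ for the part of $\Jb_\x\A(\Zc,k,\Sc)\Jb_\y$ of class $\alpha\in H_1(Z,B)$. It is a subcomplex of finite rank, and we omit the subscript when $\Sc=\varnothing$.
\end{definition}

Modulo $2$, these are the usual rules for strands algebras \cite{LOT,Zarev,MR}. For $\Zc(n)$ they give the algebra of \cite{MMW2}. Indeed, two strands of lengths $l_1,l_2$ on a circle with two basepoints cross $|l_1-l_2|/2$ times, and by Lemma~\ref{lem:U} a closed loop is absorbed by a strand of maximal length.

\begin{convention}
Our dg algebras are $\Z/2$-graded and decompose into summands indexed by $(\x,\y,\alpha)$. All maps are required to preserve these summands.
\end{convention}

\begin{remark}\label{rem:cone}
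Adjoining $C_v$ replaces a complex by the mapping cone of $U_v$. By the five lemma, a $\Z[U]$-linear quasi-isomorphism remains one after any set of the $C_v$ is adjoined to both sides.
\end{remark}

\section{Structure of the strands algebras}\label{sec:structure}

\subsection{Large multiplicities}

We first work without matchings. Let $S,S'$ be disjoint configurations in a $1$-manifold $Y$, let $\Sc$ be a set of circles of $Y$, and let $\alpha$ be a $1$-chain. Let $P(S,S',\alpha)$ be the subcomplex of $\N(Y,k)\otimes\Lambda[C_v\mid v\in\Sc]$ spanned by the products, of total class $\alpha$, of a positive braid $S\to S'$ and some closed loops.

\begin{lemma}\label{lem:local}
Let $v$ be a component of $Y$ which is an interval or belongs to $\Sc$. If $\alpha$ has multiplicity at least $2$ somewhere on $v$, then $P=P(S,S',\alpha)$ is acyclic.
\end{lemma}

\begin{proof}
We may assume $P\ne0$. Then $t=|S\cap v|=|S'\cap v|$ is positive, and we induct on $t$.

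Suppose first that two neighboring points of $S\cup S'$ on $v$ both lie in $S$. Let $\tau$ be the elementary braid exchanging them. Left multiplication by $\tau$ preserves positivity and the class, so it preserves $P$. Since $\de\tau=1$, we have $\de(\tau a)+\tau\,\de a=a$, and $P$ is acyclic. This case always occurs if $v$ is an interval: there the multiplicity starts at $0$, rises by one at each point of $S$, and falls by one at each point of $S'$.

In the remaining case $v$ is a circle in $\Sc$ on which $S$ and $S'$ alternate. If $t=1$, then $P$ is the cone of multiplication by $U_v$ between the parts without $C_v$ of classes $\alpha-v$ and $\alpha$. In class $\alpha$ the single strand on $v$ is longer than a full turn. So this multiplication is an isomorphism, and $P$ is acyclic.

If $t\ge2$, take three consecutive points $p_0,q,p$ with $p_0,p\in S$ and $q\in S'$. Slide $q$ to a point $q^+$ just after $p$, and add the arc $[q,q^+]$ to $\alpha$. The resulting complex $P^+$ is acyclic, because $p_0$ and $p$ are now neighbors. Right multiplication by the crossingless braid which performs the slide embeds $P$ in $P^+$. The image is spanned by the basis elements which do not contain the short strand $[p,q^+]$.

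The quotient $P^+/P$ is spanned by those which do contain it. Resolving a crossing of this strand, or letting it absorb a closed loop, destroys it and so gives zero in the quotient. By Lemma~\ref{lem:short}, the other terms of the differential are unchanged, signs included, if we move the short strand to a new interval component of $Y$. Hence $P^+/P$ is a complex of the same kind, with $t-1$ strands on $v$ and with class $\alpha+[q,p]$ on $v$. It is acyclic by induction, and so $P$ is acyclic.
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $\alpha$ has multiplicity at least $2$ on a step of an interval, or of a circle in $\Sc$, then $\A_\Sc(\x,\y,\alpha)$ is acyclic.
\end{proposition}

\begin{proof}
The differential never decreases the number of solid strands, so this number defines a finite filtration. The terms which preserve it do not involve dashed pairs. They also preserve the set of beginnings and the set of ends of solid strands. Fix these two sets. Replace each dashed pair by a short strand on a new interval, and move the end of every solid strand slightly backwards. By Lemma~\ref{lem:short}, this identifies the corresponding summand of the associated graded complex with a complex $P(S,S',\alpha')$. Here $\alpha'$ agrees with $\alpha$ on $Z$ away from the basepoints, so Lemma~\ref{lem:local} applies.
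\end{proof}

\subsection{Multiplicity one}

Let $D$ be a set of steps, and consider a basis element of $\A_\V(\x,\y,D)$. Its solid strands and closed loops use each step of $D$ once. The solid strands begin at the initial points of $D$ and at some set $K$ of covered points. They end at the terminal points and at the same set $K$. So $D$ is compatible with $\x,\y$, and the free pairs are the dashed pairs together with the pairs meeting $K$.

Conversely, let $D$ be compatible. A \emph{cut set} is a set $K$ of covered points of free pairs, with at most one point in each pair. Cut $D$ at $K$, turn each uncut circle $v\subset D$ into $C_v$, and make the uncut free pairs dashed. This gives a basis element $b_K$, defined up to sign. Thus $\A_\V(\x,\y,D)$ has the $b_K$ as a basis. Its subcomplex $\A_\Sc(\x,\y,D)$ is spanned by the $b_K$ for which $K$ meets every circle $v\subset D$ outside $\Sc$.

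The solid strands of $b_K$ do not cross each other. A covered point of a dashed pair either crosses exactly one solid strand or lies on a closed loop. Therefore
\begin{equation}\label{eq:cut}
\de b_K=\sum_p\pm\, b_{K\cup\{p\}},
\end{equation}
where $p$ runs over the covered points of the free pairs disjoint from $K$. In particular, the complex is graded by the number of solid strands. Call $K$ \emph{full} if it meets every free pair which has a covered point. Then $b_K$ is a cycle.

\begin{proposition}\label{prop:allloops}
The complex $\A_\V(\x,\y,\alpha)$ is acyclic unless $\alpha$ is a tight set $D$. In that case its homology is $\Z$, generated by $b_K$ for any full cut set $K$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:acyclic} and the discussion above, we may assume that $\alpha$ is a compatible set $D$. Suppose some free pair has exactly one covered point $p$. By \eqref{eq:cut}, the complex is the cone of the isomorphism which adds $p$ to a cut set, so it is acyclic.

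Now let $D$ be tight, and let $K=\{p_1,\dots,p_N\}$ be full. Let $Q_j$ be the subcomplex spanned by the cut sets containing $p_1,\dots,p_j$. Then $Q_{j-1}/Q_j$ is the cone of the isomorphism which adds $p_j'$. Hence the inclusion of $Q_N=\Z\, b_K$ into $Q_0$ is a quasi-isomorphism.
\end{proof}

\section{Homology of the strands algebra}\label{sec:homology}

\subsection{A basis for the homology}

\begin{lemma}\label{lem:gD}
If $D$ is $\Sc$-admissible, then some full cut set $K$ meets every circle $v\subset D$ outside $\Sc$.
\end{lemma}

\begin{proof}
Call these circles \emph{required}. Consider the subgraph of $\Gamma_D$ with the same vertices, whose edges are the free pairs with covered points. A full cut set is a choice of a head for each edge, and we need each required vertex to be a head.

If a component has a vertex which is not required, direct a spanning tree away from that vertex. Otherwise the component is an island contained in $D$ and disjoint from $\Sc$, so it is not a tree. In that case choose a spanning tree and an edge outside it, direct this edge arbitrarily, and direct the tree away from its head. Any remaining edges may be directed arbitrarily.
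\end{proof}

For each $\Sc$-admissible $D$, choose any such $K$ and put $g_D=b_K$. This is a cycle in $\A(\Zc,k,\Sc)$.

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Fix $\x,\y,\alpha$. A \emph{decomposition} of $\alpha$ is an expression
\[
\alpha=D+\sum_{v\in\V\setminus\Sc}r_v\,v
\]
with $D$ tight and all $r_v\ge0$. The initial and terminal points of $D$ are determined by the boundary of $\alpha$. So all decompositions have the same free pairs and the same generating trees.

\emph{Case 1: there is a decomposition, and $\alpha$ is positive on all circles of some generating tree $T$ disjoint from $\Sc$.} We claim that $\A_\Sc(\x,\y,\alpha)=0$. In a basis element, each circle of $T$ would carry a solid strand, beginning at some point $p$. Since $\alpha$ is constant on this circle, a solid strand also ends at $p$. Then $[p]\in\x\cap\y$ and no solid strand begins or ends at $p'$, so $[p]$ is free. Different circles give different pairs. Thus $T$ would have at least as many edges as vertices, which is false.

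In each decomposition, either $T$ is contained in $D$, so that $D$ is not $\Sc$-admissible, or $U_T$ divides $U^r=\prod U_v^{r_v}$. So the right side of the theorem also vanishes in class $\alpha$. This case also shows that $U_Tg_D=0$ for all $D$ and $T$ as in the theorem.

\emph{Case 2: otherwise.} In every decomposition, $D$ is $\Sc$-admissible and $U^r$ is not divisible by any of the $U_T$. We must show that the cycles $U^rg_D$, one for each decomposition, form a basis of the homology.

Adjoin to $\A(\Zc,k,\V)$ an even central cycle $X_v$ of class $v$ for each circle $v\notin\Sc$. For these circles, change the differential to $\de C_v=U_v-X_v$. Call the result $\widehat\A$. In terms of the variables $W_v=U_v-X_v$, it is the tensor product of $\A(\Zc,k,\Sc)$ with the Koszul complexes $\Z[W_v]\otimes\Lambda[C_v]$, where $\de C_v=W_v$. Hence the map
\[
\widehat\A\longrightarrow\A(\Zc,k,\Sc),\qquad C_v\mapsto0,\quad X_v\mapsto U_v\qquad(v\notin\Sc),
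\]
is a quasi-isomorphism.

Filter $\widehat\A$ by total degree in the $X_v$. This filtration is finite in class $\alpha$. The associated graded complex is $\A(\Zc,k,\V)\otimes\Z[X_v\mid v\notin\Sc]$ with its original differential. By Proposition~\ref{prop:allloops}, its homology in class $\alpha$ is free, with one basis element $X^rg_D$ for each decomposition. Each $X^rg_D$ is already a cycle in $\widehat\A$, since $g_D$ is a cycle in the subcomplex $\A(\Zc,k,\Sc)$. So the spectral sequence degenerates, and these cycles form a basis of the homology of $\widehat\A$ in class $\alpha$. Their images are the $U^rg_D$.
\end{proof}

\subsection{The algebra \texorpdfstring{$\B(\Zc,k)$}{B(Z,k)}}

Call a diagram \emph{flat} if none of its placements has a crossing. The flat diagrams span a subring $\A^0\subset\A(\Zc,k)$ consisting of cycles. In $\A(\x,\y,D)$, the flat diagrams are the $b_K$ with $K$ full.

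\begin{definition}\label{def:B}
Let $\B(\Zc,k)$ be the quotient of the polynomial ring $\A^0[X_v\mid v\in\V]$ by the following relations.
\begin{enumerate}
\item[(B1)] A flat diagram vanishes if two different solid strands in it share a step.
\item[(B2)] $\de b_K=0$ whenever $b_K\in\A(\Zc,k)$ and $K$ misses exactly one of the free pairs having a covered point.
\item[(B3)] $\big(\prod_{v\in W}X_v\big)a=U_Wa$ whenever $a$ is flat, $W\subset\V$, and the product $U_Wa\in\A(\Zc,k)$ lies in $\A^0$.
\end{enumerate}
The differential is zero, and $U_v\in\Z[U]$ acts as $X_v$. Adjoining $C_v$ with $\de C_v=X_v$ for $v\in\Sc$ gives $\B(\Zc,k,\Sc)$.
\end{definition}

By \eqref{eq:cut}, a relation (B2) involves one or two flat diagrams. For $\Zc(n)$, the relations (B3) include $R_iL_i=U_i$ and the vanishing of $U_G$.

\begin{proof}[Proof of Theorem~\ref{thm:models}(1)]
Sending $X_v$ to $U_v$ defines a ring homomorphism $\A^0[X_v\mid v\in\V]\to H_*(\A(\Zc,k))$. It clearly respects (B2) and (B3).

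For (B1), let $a$ be a flat diagram in which two different solid strands share a step. Flat diagrams preserve the order of lifted endpoints. So there are lifts of two different solid strands, with consecutive beginnings $p<q$, such that $p<q<a(p)<a(q)$. Exchange their ends. The new diagram has exactly one crossing in every placement, because no dashed point lies under a solid strand. Its differential is $\pm a$. We therefore get a homomorphism $\B(\Zc,k)\to H_*(\A(\Zc,k))$.

Let $E\subset\B(\Zc,k)$ be the span of the elements $X^rg_D$ with $D$ admissible. If $T$ is a generating tree of $D$, then $U_Tg_D=0$, so (B3) kills the multiples of $\big(\prod_{v\in T}X_v\big)g_D$. By Theorem~\ref{thm:homology}, the remaining $X^rg_D$ map to a basis of the homology. It thus suffices to show that every flat diagram $a$ lies in $E$.

By (B1) we may assume that different solid strands share no step. If a strand is longer than a full turn around $v$, then $v$ carries no other solid strand and no dashed point. In this case $a=U_va_1$ with $a_1$ flat, and (B3) gives $a=X_va_1$. Repeating this, we reduce to the case where the class of $a$ is a set of steps $D$.

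The complex $\A(\x,\y,D)$ is graded by the number of solid strands, and the flat diagrams span its top degree. By Theorem~\ref{thm:homology}, its homology has a basis of cycles $U_Wg_{D'}$ with $D=D'+\sum_{v\in W}v$. Each of them is homogeneous, since it has $|W|$ more solid strands than $g_{D'}$. Hence $a$ is a linear combination of those $U_Wg_{D'}$ which lie in top degree, plus a boundary in top degree. The former lie in $E$ by (B3). The latter vanishes in $\B(\Zc,k)$ by (B2).
\end{proof}

\subsection{A finite model}

Choose a step $z_v$ on each circle $v$. Let $\J\subset\A(\Zc,k)$ be spanned by the diagrams in which two different solid strands run over the same $z_v$.

\begin{lemma}
The subgroup $\J$ is a dg ideal.
\end{lemma}

\begin{proof}
Multiplication only extends strands, so $\J$ is an ideal. Consider a diagram with two strands running over $z_v$, and resolve a crossing. The sum of the two strands being resolved is unchanged. So if at most one of the given strands is involved, we still have two strands over $z_v$. If both are involved, then both new strands contain the overtaken strand, and so both run over $z_v$.
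\end{proof}

Put $\ov\A(\Zc,k)=\A(\Zc,k)/\J$, and adjoin the $C_v$ to obtain $\ov\A(\Zc,k,\Sc)$.

\begin{proof}[Proof of Theorem~\ref{thm:models}(2)]
By Remark~\ref{rem:cone} we may take $\Sc=\varnothing$. Suppose $\alpha$ has multiplicity at least $2$ on $z_v$, and consider
\[
U_v\colon\A(\x,\y,\alpha-v)\to\A(\x,\y,\alpha),\qquad
U_v\colon\ov\A(\x,\y,\alpha-v)\to\ov\A(\x,\y,\alpha).
\]
The cone of the first map is $\A_{\{v\}}(\x,\y,\alpha)$. So the first map is a quasi-isomorphism by Proposition~\ref{prop:acyclic}.

The second map is an isomorphism. Indeed, a diagram outside $\J$ in either summand has exactly one strand running over $z_v$. This strand is not overtaken, since a strand overtaking it would also run over $z_v$. By Lemma~\ref{lem:U}, multiplication by $U_v$ adds a full turn to this strand, and all its other terms lie in $\J$. This is a bijection of bases up to sign.

By induction, both claims now reduce to the classes $\alpha$ with multiplicity at most $1$ on every $z_v$. There are only finitely many diagrams in these classes, so $\ov\A(\Zc,k)$ is a finitely generated $\Z[U]$-module. None of these diagrams lies in $\J$, so the projection is an isomorphism in these classes.
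\end{proof}

\section{The quasi-isomorphism \texorpdfstring{$\Phi$}{Phi}}\label{sec:Phi}

\subsection{Sections}

A \emph{section} is a subring $R$ of cycles of $\A(\Zc,k)$ which is the direct sum of its intersections with the summands $\A(\x,\y,\alpha)$ and maps isomorphically onto the homology. In particular, a section contains no nonzero boundary.

The image of any quasi-isomorphism $\B(\Zc,k)\to\A(\Zc,k)$ is a section. Conversely, let $R$ be a $\Z/2$-graded section containing all the $U_v$. By Theorem~\ref{thm:models}(1), the composite $\B(\Zc,k)\cong H_*(\A(\Zc,k))\cong R$ is a $\Z[U]$-linear quasi-isomorphism $\Phi$. It extends to every $\Sc$ by Remark~\ref{rem:cone}. All the sections constructed below are of this kind.

If $k\le1$, there are no crossings and $\A(\Zc,k)$ is itself a section. Theorem~\ref{thm:range} therefore follows from Propositions~\ref{prop:middle} and~\ref{prop:top} below. Until the end of Section~\ref{sec:top}, $\Zc$ is connected and $\Sc=\varnothing$.

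\subsection{The range \texorpdfstring{$2\le k\le m-1$}{2<=k<=m-1}}

\begin{proposition}\label{prop:middle}
For $2\le k\le m-1$, a section exists if and only if every backbone meets at most two pairs.
\end{proposition}

\begin{proof}
\emph{Necessity.} Suppose a backbone meets three pairs, and take a shortest run of consecutive basepoints which does so. The run has the form $s,p,q$ or $s,p,p',q$, with $[s],[p],[q]$ distinct. Let $D$ be the set of its steps $\rho_1,\rho_2$, or $\rho_1,\rho_2,\rho_3$. Choose a state $\x$ containing $[s]$ and $[p]$ but not $[q]$, and let $\y$ be obtained by replacing $[s]$ with $[q]$.

We also write $\rho_i$ for a diagram whose only solid strand is $\rho_i$. Such a diagram spans its summand, so it lies in every section. By \eqref{eq:cut}, in $\A(\x,\y,D)$ we have
\[
\de b_\varnothing=\pm\rho_2\rho_1\qquad\text{or}\qquad
\de b_\varnothing=\pm\rho_2\rho_3\rho_1\pm\rho_3\rho_1\rho_2
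\]
in the two cases. The products on the right are $\pm b_{\{p\}}$ and, in the second case, $\pm b_{\{p'\}}$. So any section would contain a nonzero boundary, which is impossible.

\emph{Sufficiency.} Since $\Zc$ is connected and $m\ge3$, each backbone has at most three basepoints. Call a step \emph{proper} if its ends lie in different pairs; each backbone has at most two proper steps. Let the \emph{length} of a strand be the number of proper steps it traverses, counted with multiplicity.

A placement has at most two strands on each backbone. If it has two, of lengths $l_1$ and $l_2$, then they cross $|l_1-l_2|/2$ times. To see this, close up the backbone if it is an interval, and collapse the steps joining a point to its partner. This leaves a circle with two basepoints and does not change the order of the lifted endpoints. Define
\[
\nu=\sum\min(l_1,l_2)=\sum\Big(\frac{l_1+l_2}{2}-\frac{|l_1-l_2|}{2}\Big),
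\]
summing over the backbones which carry two strands. The first expression shows that $\nu$ is nonnegative and depends only on the solid strands. The second shows that $\nu$ is additive on nonzero products and that $\de$ raises it by one.

The cycles with $\nu=0$ therefore form a subring $R$ which contains the $U_v$ and no nonzero boundary. By Theorem~\ref{thm:homology}, $R$ is a section provided that $\nu(g_D)=0$ for every admissible $D$.

Suppose instead that $g_D=b_K$, from $\x$ to $\y$, has two strands of positive length on a backbone $v$. Then both pairs meeting $v$ lie in $\x$. Any basepoint of $v$ whose partner is off $v$ separates the two proper steps, so it lies in $K$.

Now let $q\in K$ be any point whose partner $q'$ lies on a different backbone $w$. By tightness $q'$ is covered, and $q'\notin K$. So a solid strand passes through $q'$. It begins at a point $r$ with $[r]\ne[q]$. Thus the two pairs meeting $w$, namely $[q]$ and $[r]$, lie in $\x$. If $r'$ is off $w$, then $q'$ and $r$ are the only basepoints of $w$. As $q'$ is covered, $w$ is then a circle contained in $D$, and $r\in K$.

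We can therefore repeat the argument, and starting from $v$ it reaches every backbone of the connected diagram $\Zc$. Hence $\x$ contains every pair, contradicting $k<m$.
\end{proof}

\subsection{The case \texorpdfstring{$k=m$}{k=m}}\label{sec:top}

Now there is a single state. If all backbones are circles, we write $Z$ also for the set of all steps.

\begin{lemma}\label{lem:faces}
Let $k=m$.
\begin{enumerate}
\item The tight sets are the unions of faces.
\item A nonempty tight set has an initial point, and has no island, unless all backbones are circles and the set is $Z$. The empty set has an island only if all backbones are circles, and the island is then the whole graph.
\item If two different tight sets differ by a linear combination of circles, then all backbones are circles and the sets are $\varnothing$ and $Z$.
\item Let $D_1,D_2$ be disjoint tight sets, and let $a_i$ be a flat diagram of class $D_i$. Then $a_1a_2$ is a nonzero flat diagram. Its cut set consists of those of $a_1$ and $a_2$, together with the initial point of $D_1$ in each pair meeting both sets.
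\end{enumerate}
\end{lemma}

\begin{proof}
Tightness now says that each pair either consists of an initial and a terminal point, or has both points covered, or does not meet $D$. Equivalently, a step of $D$ ends at $p$ if and only if a step of $D$ begins at $p'$. This is (1).

It follows that each of the following sets of circles is closed under adjacency in the graph of $\Zc$: the vertices of an island; the circles making up a tight set with no initial point; and the circles on which two sets as in (3) differ. Connectedness gives (2) and (3).

For (4), a pair meeting both sets has a point $p$ which is terminal for $D_1$ and initial for $D_2$. Its partner $p'$ is initial for $D_1$ and terminal for $D_2$. So the strands concatenate at $p$ and leave a cut at $p'$. Every other pair is dashed in at least one factor. The product is nonzero because there are no crossings.
\end{proof}

\begin{proposition}\label{prop:top}
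For $k=m$, a section exists if and only if condition (3) or (4) of Theorem~\ref{thm:range} holds.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} If a face $\phi$ has an initial point $p$, then $g_\phi^2=0$. Indeed, a strand of the first factor ends at $p'$ while a strand of the second begins at $p$.

Assume condition (3). By Lemma~\ref{lem:faces}, there are no islands, the $g_\phi$ square to zero and commute up to sign, and $g_D$ may be taken to be the product of the $g_\phi$ with $\phi\subset D$. By Theorem~\ref{thm:homology}, the $\Z[U]$-span of these products is a section.

Assume condition (4), so that $m=n-1$ or $m=n$. The faces are the boundary circles of the oriented ribbon surface which thickens the graph of $\Zc$. This surface is a disk or an annulus, respectively.

If $m=n-1$, the only admissible set is $\varnothing$. The homology is $\Z[U]/(U_\V)$, and $U_\V=0$ in $\A(\Zc,k)$. So the $U_v$ generate a section.

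If $m=n$, there are two faces $\phi_1,\phi_2$. Write $g_i=g_{\phi_i}$. The homology is free over $\Z[U]$ on $1,g_1,g_2,g_1g_2$, and $g_1^2=g_2^2=0$. Every diagram of class $Z$ has exactly $n$ solid strands, so the differential vanishes on that summand. The summand is therefore spanned by $U_\V$ and $g_1g_2$, and it contains $g_2g_1$. So the $\Z[U]$-span of the four elements is a subring, and it is a section.

\emph{Necessity.} Let $R$ be a section, and suppose that neither condition holds. If all backbones are circles, every step lies in a face. By connectedness, there is then either a single face or a pair meeting two different faces. So it suffices to rule out the two situations below.

We use the following observation. A non-flat diagram whose class is tight has a dashed pair with both points covered, so all its placements have crossings. Hence no product involving it is a flat diagram.

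\emph{Two different faces $\phi_1,\phi_2$ meet a common pair.} Let $y_i\in R$ represent $[g_{\phi_i}]$, and let $y_i^0$ be its flat part. The summand is graded by the number of solid strands, and $[g_{\phi_i}]$ is a nonzero class in top degree. So $y_i^0\ne0$.

The flat parts of $y_1y_2$ and $y_2y_1$ are $y_1^0y_2^0$ and $y_2^0y_1^0$. By Lemma~\ref{lem:faces}(4), these are nonzero, and their diagrams are cut at different points of the common pair. So $y_1y_2$ and $y_2y_1$ are linearly independent.

Their homology classes are those of the flat diagrams $g_{\phi_1}g_{\phi_2}$ and $g_{\phi_2}g_{\phi_1}$. By Theorem~\ref{thm:homology} and Lemma~\ref{lem:faces}(3), the homology of class $\phi_1+\phi_2$ has rank at most one, unless all backbones are circles and $\phi_1+\phi_2=Z$. In that case the extra generator $U_\V$ has $n$ solid strands, whereas flat diagrams have $m>n$. Either way, the homology has rank at most one in top degree. So a nonzero combination of $y_1y_2$ and $y_2y_1$ is a boundary, a contradiction.

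\emph{All backbones are circles, $m>n$, and there is a single face.} The cycle $g_Z$ has at least two cuts on some circle. So two different strands of the flat diagram $g_Z^2$ share a step, and $[g_Z]^2=0$ by (B1).

Let $y=\sum c_Kb_K\in R$ represent $[g_Z]$. As before, $c_K\ne0$ for some full $K$. For full cut sets $K_1,K_2$, the product $b_{K_1}b_{K_2}$ vanishes unless $K_1=K_2$. So the coefficient of the nonzero flat diagram $b_K^2$ in $y^2$ is $c_K^2$. Thus $y^2$ is a nonzero boundary in $R$, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:homology} and the arguments above hold verbatim over any field. In particular, the range in Theorem~\ref{thm:range} is the same over $\F_2$.
\end{remark}

\subsection{Ozsv\'ath--Szab\'o's algebras}

\begin{proof}[Proof of Corollary~\ref{cor:OSz}]
Number the pairs of $\Zc(n)$ as in Section~\ref{sec:OSz}. Send an arrow $R_i$ to the diagram whose only solid strand is the step from $z_i^-$ to $z_i^+$. Send $L_i$ to the diagram given by the other step of circle $i$, and send $U_i$ to $U_i$. All these diagrams have trivial permutation, and we give them the sign $\sigma=1$.

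The relations of Section~\ref{sec:OSz} hold in $\A(\Zc(n),k)$: centrality is Lemma~\ref{lem:U}, and the others are immediate from the product rule. We obtain a $\Z[U]$-linear homomorphism $\Phi$ from $\B_\Z(n,k)$ to the cycles of $\A(\Zc(n),k)$. Its reduction modulo $2$ is the map of \cite{MMW2}.

If a tight set contains a circle, the component of that circle in $\Gamma_D$ is a generating tree contained in the set. So an admissible set $D$ has at most one step on each circle. Then $\pm g_D$ is the product of the arrows $R_i$ given by $D$ in decreasing order of $i$, followed by the arrows $L_i$ in increasing order. By Theorem~\ref{thm:homology}, $\Phi$ is surjective on homology.

Each defining relation of $\B_\Z(n,k)$ equates two paths or kills a path. So each summand is free abelian, of rank equal to its dimension modulo $2$. Suppose $|x_a-y_a|\le1$ for all $a$. The steps of $\gamma_{\x,\y}$ form an admissible set $D$ with no covered points, whose free pairs are the $x_a$ with $x_a=y_a$. A member of $\x\cap\y$ is free exactly when it is free of initial and terminal points, and otherwise both adjacent circles contain a step of $D$. It follows that the generating trees of $D$ are exactly the generating intervals.

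By Proposition~\ref{prop:OSz} and Theorem~\ref{thm:homology}, each summand of $\B_\Z(n,k)$ therefore has rank at most that of the corresponding summand of the homology. So the surjection is an isomorphism. Theorem~\ref{thm:models}(1) and Remark~\ref{rem:cone} complete the proof.
\end{proof}

\subsection{Higher products}

For circles, the failure of condition (2) in Theorem~\ref{thm:range} cannot in general be repaired by allowing $A_\infty$ maps. Compare the Massey products for intervals in \cite{LOTBimod,MathewsA}.

\begin{proposition}\label{prop:massey}
Suppose some circle has $d\ge3$ basepoints, all in different pairs, and let $2\le k\le m-1$. Then there is no $A_\infty$ quasi-isomorphism from $\B(\Zc,k)$, with vanishing higher products, to $\A(\Zc,k)$.
\end{proposition}

\begin{proof}
Let $j=\min(k,d-1)$, and choose basepoints $p_0,\dots,p_j$ in cyclic order on the circle. Put $p_{j+1}=p_0$. Take a state consisting of $[p_1],\dots,[p_j]$ and $k-j$ pairs disjoint from the circle. Starting there, we get composable diagrams $c_j,c_{j-1},\dots,c_0$, where the only solid strand of $c_i$ is the arc from $p_i$ to $p_{i+1}$. Each $c_i$ spans its summand, and each $c_ic_{i-1}$ is a boundary by \eqref{eq:cut}.

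Suppose such a quasi-isomorphism exists, and let $\Psi_{il}$ be its value on $(c_l,\dots,c_i)$. Then $\Psi_{ii}=\pm c_i$. Since consecutive products vanish in $\B(\Zc,k)$, the $A_\infty$ relations read
\[
\de\Psi_{il}=\sum_{h=i+1}^{l}\pm\,\Psi_{hl}\,\Psi_{i,h-1}.
\]
Every diagram in the $h$-th term has a solid strand beginning at $p_h$.

For $(i,l)\ne(0,j)$, let $\lambda_{il}$ be the coefficient in $\Psi_{il}$ of the diagram with a single solid strand. For $i<l$, comparing coefficients of $b_{\{p_l\}}$ gives $\lambda_{il}=\pm\lambda_{i,l-1}$. So all the $\lambda_{il}$ are $\pm1$.

Now take $(i,l)=(0,j)$. The diagram whose only solid strand makes a full turn from $p_j$ has coefficient $\pm\lambda_{0,j-1}\ne0$ on the right side. But every diagram occurring in a boundary has at least two solid strands. This is a contradiction.
\end{proof}

\begin{corollary}
Let $\Zc$ be connected, with no pair lying on a single backbone and with at most two basepoints on each interval. For $2\le k\le m-1$, the algebra $\A(\Zc,k)$ is formal if and only if every circle has at most two basepoints.
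\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:middle} and~\ref{prop:massey}.
\end{proof}

\end{document}
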